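\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Misspecified Noise and Channel Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much information can be sent over a Gaussian vector channel to a receiver who decodes by maximum likelihood but uses the wrong noise covariance matrix. We determine this mismatch capacity to within $\log_2(4/3)<0.42$ bits per real input dimension, and hence to within one bit per complex antenna. The constant is the same for every channel matrix, input constraint, true covariance and assumed covariance. Our formula is the smallest Shannon capacity in a family of channels that differ by an antisymmetric matrix. It has four further implications. First, a commutation condition says exactly when the decoder uses all the information in its least-squares estimate. Second, the formula is asymptotically exact for strong signals, where the error in the covariance is costless on every invertible channel. Third, it is exact to first order for weak signals. Fourth, at intermediate signal strengths the error can make an arbitrarily large capacity collapse to less than two bits, whatever code is used.
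\end{abstract}

\section{Introduction}

A receiver with several antennas rarely faces independent noise at each of them. An interfering transmitter is heard at all antennas at once, and imperfect hardware adds correlations of its own. Many receivers nevertheless look for the codeword closest to what they observe in Euclidean distance, or in some other distance fixed when the receiver was built. Such a receiver maximizes a misspecified likelihood. A transmitter who understands the mistake may be able to design a code around it, and it is natural to ask how far this can go.

The highest rate of reliable communication with a given decoding rule is called the mismatch capacity. Finding it is a long-standing open problem \cite{mkls,cn,monograph}. For Gaussian vector channels, the literature computes what particular random codes achieve \cite{lapnn,wss,vehka}. To our knowledge, no earlier result locates the capacity under a wrong noise covariance to within an additive constant that is independent of the channel.

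In this paper, we prove such a result. We give a log-determinant formula that no code can exceed, and we construct codes that come within $0.42$ bits per real dimension of it. The formula becomes exact for very strong and for very weak signals. We do not determine the exact capacity in between, except in a commuting case that we characterize.

Section \ref{sec:tools} provides two tools. One describes the critical points of a log-determinant when the antisymmetric part of a matrix is free to vary. The other builds codes with a separate codebook for each coordinate of an arbitrary, possibly very oblique, basis.

Section \ref{sec:model} sets up the model, and Section \ref{sec:patterns} states the main theorem. The starting observation is that the decoder's mistakes depend on the channel gain only through a quadratic form, and a quadratic form ignores antisymmetric matrices. A code that works for our receiver therefore works on a whole family of other channels, and cannot carry more information than the worst of them. The substance of the theorem is that this is nearly the only obstacle. The first-order condition for the worst channel singles out a basis, and coding coordinate by coordinate in that basis almost attains the bound.

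In Section \ref{sec:variants}, we allow for other power constraints, complex and rank-deficient channels, parallel channels and non-Gaussian noise. Section \ref{sec:lit} relates our results to earlier work, and Section \ref{sec:conclusion} lists what remains open. All proofs are in the Appendix.

\section{Technical Tools}\label{sec:tools}

The two results in this section make no reference to a decoder. Logarithms are natural unless we speak of bits, and $\preceq$ is the semidefinite order. For matrices of equal size, $\ip{a}{b}=\tr(a^Tb)$.

Let $B$ and $K$ be symmetric positive definite $d\times d$ matrices. For an antisymmetric matrix $S$, let
\[
J(S)=\tfrac12\log\det\big(I+(B+S)^TK^{-1}(B+S)\big).
\]
We call $S$ \emph{critical} if the derivative of $J$ at $S$ vanishes in all antisymmetric directions.

\begin{lemma}[Factorization]\label{lem:factor}
The function $J$ attains its minimum. Let $S$ be critical, and put $A=B+S$ and $E=(I+A^TK^{-1}A)^{-1}$. Then $0\prec E\prec I$, and there is a symmetric positive definite matrix $G$ such that
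\begin{equation}\label{eq:factor}
A=G(I-E)\qquad\text{and}\qquad K=G(E-E^2)G.
\end{equation}
\end{lemma}

To interpret the lemma, suppose that a standard normal vector $X$ is observed through $AX+N$, where $N$ is independent normal noise with covariance $K$. Then $E$ is the posterior covariance of $X$, and $G^{-1}$ maps the observation to the posterior mean. This map is usually not symmetric. At a critical point it is symmetric and positive definite, so that $G$ defines an inner product.

For the second tool, let $\cD_n=\{x\in\RR^{d\times n}: xx^T\preceq nI\}$. Fix a positive definite matrix $M$ and an invertible matrix $P$ such that $PMP^T$ is diagonal, with entries $m_1,\dots,m_d$. For $x\in\RR^{d\times n}$, denote the $i$th row of $Px$ by $x_{[i]}\in\RR^n$. For each $n$, let $N$ be a random $d\times n$ matrix and let $\xi(x,N)\in\RR^{d\times n}$ be a measurable function.

\begin{lemma}[Coding by Coordinates]\label{lem:pack}
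Suppose that $0<R<-\frac12\log\det M$. There is an $\eta>0$ such that, for all large $n$, some finite set $\cC\subset\cD_n$ with $|\cC|\ge e^{nR}$ has the following property. For every $x\in\cC$, the probability that there are $x'\in\cC$ and $i\le d$ with
\begin{equation}\label{eq:collision}
x'_{[i]}\ne x_{[i]}\qquad\text{and}\qquad \big|x'_{[i]}-\xi(x,N)_{[i]}\big|^2\le nm_i
\end{equation}
is at most $2de^{-n\eta}$.
\end{lemma}

The proof draws a sparse random set of points for each coordinate, forms the product of these sets, and keeps the part that lies in $\cD_n$. This is a Euclidean version of Lapidoth's expurgated parallel coding \cite{lapmac}, with components that are unbounded constellations in the sense of Poltyrev \cite{poltyrev}. What matters for us is that $P$ does not appear in the rate. We can therefore use any basis that diagonalizes $M$, however poorly it fits the power constraint.

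\section{A Model of Decoding with the Wrong Covariance}\label{sec:model}

\subsection{Setup}

A transmitter uses a channel $n$ times. A code is a finite set $\cC\subset\RR^{d\times n}$, and the transmitter sends a uniformly chosen codeword $x\in\cC$. The receiver observes
\[
Y=Hx+Z,
\]
where $H\in\RR^{r\times d}$ has rank $d$, and the columns of $Z$ are independent normal vectors with mean zero and covariance $\Sigma\succ0$. Each codeword must satisfy $xx^T\preceq nQ$ for a given matrix $Q\succ0$.

The receiver knows $H$, but acts as if the noise covariance were $\tS\succ0$. It selects the codeword $x'$ that minimizes
\[
\ip{Y-Hx'}{\tS^{-1}(Y-Hx')},
\]
and ties count as errors. A rate $R$ is achievable if there are codes $\cC_n$ with $\liminf\frac1n\log|\cC_n|\ge R$ whose average error probability tends to zero. The \emph{mismatch capacity} $C(Q)$ is the supremum of the achievable rates.

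Define
\[
B=H^T\tS^{-1}H,\qquad N=H^T\tS^{-1}Z,\qquad K=H^T\tS^{-1}\Sigma\tS^{-1}H .
\]
Both $B$ and $K$ are positive definite, and the columns of $N$ have covariance $K$. Expanding the receiver's objective shows that $x$ is decoded correctly if and only if
\begin{equation}\label{eq:correct}
2\ip{x'-x}{N}<\ip{x'-x}{B(x'-x)}\qquad\text{for all }x'\in\cC\setminus\{x\}.
\end{equation}

\subsection{Discussion}

The code can depend on $H$, $\Sigma$ and $\tS$, and need not have any particular structure. Only the decoding rule is fixed. The leading case is $\tS=I$, in which the receiver treats all interference as white noise.

Three quadratic forms are at work. The matrix $Q$ says which signals are affordable, $B$ says which ones the receiver considers far apart, and $K$ says which ones the noise can confuse. Any two of them can be diagonalized together. If all three can, the channel splits into scalar channels, and on a scalar channel a wrong variance does not change the decoder's choice. The difficulty is that three forms generally have no common basis.

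Two benchmarks are useful. A receiver who knows $\Sigma$ attains the Shannon capacity
\[
C^*(Q)=\tfrac12\log\det\big(I+QH^T\Sigma^{-1}H\big).
\]
Our receiver uses $Y$ only through the weighted least-squares estimate $B^{-1}H^T\tS^{-1}Y=x+B^{-1}N$, whose error has the sandwich covariance $B^{-1}KB^{-1}$. An optimal decoder with access only to this estimate attains
\[
C^{\mathrm{ls}}(Q)=\tfrac12\log\det\big(I+QBK^{-1}B\big).
\]
Hence $C\le C^{\mathrm{ls}}\le C^*$. If $H$ is square, the estimate determines $Y$, and $C^{\mathrm{ls}}=C^*$.

\section{Patterns in Capacity}\label{sec:patterns}

For antisymmetric $S$ and $Q\succeq0$, define
\[
J(S;Q)=\tfrac12\log\det\big(I+K^{-1}(B+S)Q(B+S)^T\big),
\qquad
U(Q)=\inf_{S=-S^T}J(S;Q).
\]
Note that $J(0;Q)=C^{\mathrm{ls}}(Q)$. For $Q\succ0$, we also define the signal-to-noise ratio of the worst direction,
\[
s(Q)=\min_{u\ne0}\frac{(u^TBu)^2}{(u^TKu)(u^TQ^{-1}u)} .
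\]

\begin{theorem}[Capacity]\label{thm:main}
For all $H$, $\Sigma$, $\tS$ and $Q$ as in Section \ref{sec:model},
\[
U(Q)-d\,\min\left\{\log\frac43,\ \frac1{\sqrt{1+s(Q)}}\right\}\ \le\ C(Q)\ \le\ U(Q).
\]
Both inequalities remain true if $U(Q)$ is replaced by $J(S;Q)$ for any critical point $S$ of $J(\,\cdot\,;Q)$ among antisymmetric matrices.
\end{theorem}

By the last sentence, one need not find a global minimum to use the theorem. Any local minimum gives the same guarantee.

For the upper bound, observe that condition \eqref{eq:correct} is unchanged when $B$ is replaced by $B+S$. We show that this turns any code for our receiver into a code for the channel $x\mapsto(B+S)x+N$, with the same error probability. The Shannon capacity of that channel is $J(S;Q)$.

For the lower bound, take $Q=I$ and write $\Delta=x'-x$. By Lemma \ref{lem:factor}, the codeword $x'$ causes an error exactly when
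\[
\ip{\Delta}{G\Delta}\le\ip{\Delta}{G\,(Ex'-Ex+2G^{-1}N)} .
\]
This is the error event of a nearest-neighbor decoder in the inner product $G$, facing a disturbance with two parts. One part is noise, with covariance $4(E-E^2)$. The other part depends on the codewords, and since the receiver searches over all $x'$, we must treat it as adversarial. But $x$ and $x'$ both obey the power constraint, so the empirical covariances of $Ex$ and $Ex'$ are at most $E^2$. The whole disturbance is therefore controlled by a fixed multiple of $E$. Lemma \ref{lem:pack} then gives a rate within a constant per dimension of $-\frac12\log\det E=J(S)$.

\subsection{When the Decoder Wastes Nothing}

Our first implication identifies the cases in which coding can undo the wrong metric completely.

\begin{corollary}\label{cor:commute}
$C(Q)=C^{\mathrm{ls}}(Q)$ if and only if $BQK=KQB$.
\end{corollary}

The condition says that the three forms have a common basis. Outside this case, some small antisymmetric change to the channel lowers its capacity, so every code leaves part of the information in the least-squares estimate unused.

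\subsection{Strong Signals Overcome the Wrong Metric}

\begin{corollary}\label{cor:high}
Fix $H$, $\Sigma$, $\tS$ and $Q$. As $t\to\infty$, both $U(tQ)-C(tQ)$ and $C^{\mathrm{ls}}(tQ)-C(tQ)$ tend to zero, and
\[
C^*(tQ)-C(tQ)\ \longrightarrow\ \frac12\log\frac{\det(B^{-1}KB^{-1})}{\det\big((H^T\Sigma^{-1}H)^{-1}\big)} .
\]
If $H$ is square, the limit is zero for every $\tS$.
\end{corollary}

The ratio compares the covariance of the misweighted least-squares estimator with that of the efficient one, as in the classical measure of the inefficiency of least squares \cite{bw}. With strong signals, then, the receiver pays for projecting its observation badly onto the signal space. It pays nothing for measuring distances badly within that space.

\subsection{Weak Signals Are Best Sent One Direction at a Time}

An additive guarantee says little when the capacity is small. In that regime the upper bound is tight in relative terms.

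\begin{corollary}\label{cor:low}
Fix $H$, $\Sigma$, $\tS$ and $Q$. Then
\[
\lim_{t\to0}\frac{C(tQ)}{t}=\lim_{t\to0}\frac{U(tQ)}{t}
=\frac12\min_{S=-S^T}\tr\big(K^{-1}(B+S)Q(B+S)^T\big).
\]
\end{corollary}

The limit is attained by dividing time among $d$ well-chosen directions. While only one direction is in use, the receiver solves a scalar problem, and solves it correctly.

\subsection{Coding Cannot Always Cancel Interference}

Corollary \ref{cor:high} might suggest that on a square channel the wrong covariance never costs much. In fact, the cost is unbounded.

\begin{example}\label{ex:interferer}
Let $Q=\tS=I$ and $0<\theta\le1$. In each period, two antennas observe
\[
Y_1=X_1+Z_0,\qquad Y_2=\theta X_2+Z_0+\theta Z_1,
\]
where $Z_0$ and $Z_1$ are independent standard normal variables. Then
\[
C^*(I)=C^{\mathrm{ls}}(I)=\tfrac12\log(4+\theta^{-2}),
\qquad\text{but}\qquad
C(I)\le\tfrac12\log(10+\theta^2).
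\]
\end{example}

For small $\theta$, the second antenna hears little besides the interference $Z_0$. A receiver who knows this subtracts $Y_2$ from $Y_1$ and sees $X_1$ almost perfectly. The Euclidean receiver does not subtract, and the example shows that no choice of code makes up for it. The Shannon capacity diverges as $\theta\to0$, while the mismatch capacity stays below two bits.

\section{Model Variants}\label{sec:variants}

\subsection{Other Power Constraints}

Let $\cQ$ be a compact convex set of positive semidefinite matrices that contains a positive definite one. Suppose that each codeword must satisfy $xx^T\preceq nQ$ for some $Q\in\cQ$, which may depend on the codeword. Limits on total power and on the power of each antenna are special cases. Denote the mismatch capacity by $C(\cQ)$.

\begin{proposition}\label{prop:convex}
$\displaystyle \sup_{Q\in\cQ}U(Q)-d\log\tfrac43\ \le\ C(\cQ)\ \le\ \sup_{Q\in\cQ}U(Q)$.
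\end{proposition}

\subsection{Complex, Rank-Deficient and Parallel Channels}

A complex channel with $d$ inputs is a real channel with $2d$ inputs. The gap is then at most $2\log_2(4/3)<0.84$ bits per complex input.

If $H$ has rank $d_0<d$, write $HQ^{1/2}=H_0O$, where $H_0$ has full column rank $d_0$ and $O$ has orthonormal rows. The maps $x\mapsto OQ^{-1/2}x$ and $x_0\mapsto Q^{1/2}O^Tx_0$ preserve the received signal, and carry the constraint $Q$ to the constraint $I$ and back. Theorem \ref{thm:main} applies to $H_0$, with a gap of at most $d_0\log(4/3)$.

In multicarrier transmission, the channel consists of many independent blocks. The minimization can then be done block by block, even though codes may spread across blocks.

\begin{proposition}\label{prop:parallel}
Suppose that $B$, $K$ and $Q$ are block diagonal with the same block sizes, and let $U_j$ be the value of $U$ for block $j$. Then $\sum_jU_j-d\log\frac43\le C(Q)\le\sum_jU_j$.
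\end{proposition}

\subsection{Non-Gaussian Noise}

The receiver may be wrong about the shape of the noise as well as its covariance.

\begin{proposition}\label{prop:nongauss}
The lower bound of Theorem \ref{thm:main} holds whenever the columns of $Z$ are independent and identically distributed with mean zero and covariance $\Sigma$.
\end{proposition}

Hence, for every $\tS$, Gaussian noise is within $0.42$ bits per dimension of being the worst such noise.

\section{Related Literature}\label{sec:lit}

The general theory of mismatched decoding was developed by Merhav, Kaplan, Lapidoth and Shamai \cite{mkls} and by Csisz\'ar and Narayan \cite{cn}. Ganti, Lapidoth and Telatar \cite{glt} extend it to general alphabets and study the wide-band limit. The monograph \cite{monograph} surveys the field, and Scarlett \cite{scarlett26} reviews the present state of converse results. Molina and Guill\'en i F\`abregas \cite{molina} recently obtained limiting multi-letter formulas for stochastic decoders. Our formula concerns the usual maximum-metric decoder and involves only $d\times d$ matrices.

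The closest work on Gaussian channels evaluates nearest-neighbor decoding for given random codebooks. Lapidoth \cite{lapnn} treats non-Gaussian noise, and Weingarten, Steinberg and Shamai \cite{wss} treat weighted distances with several antennas. Vehkaper\"a et al.\ \cite{vehka} study a receiver that ignores the correlated noise created by transmitter impairments. These papers describe the performance of a class of codes, whereas Theorem \ref{thm:main} concerns the best code.

Lapidoth \cite{lapmac} discovered that splitting a message among several codebooks can help a mismatched receiver, and superposition coding can improve on his scheme \cite{sb15,smg}. Lemma \ref{lem:pack} uses his idea of keeping only the jointly admissible part of a product code. The use of Poisson processes as codebooks follows Anantharam and Baccelli \cite{ab}. Matching a constellation to the posterior covariance is familiar from lattice coding \cite{ez,egcd}. There the receiver applies the optimal linear filter, which ours does not do. The new steps are to obtain the basis from Lemma \ref{lem:factor}, and to pay for the missing filter with the power constraint of the competing codeword.

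Our converse belongs to the family of bounds that transfer a mismatched code to an auxiliary channel, introduced by Asadi Kangarshahi and Guill\'en i F\`abregas \cite{kg} and by Somekh-Baruch \cite{sb22}. Minimizing over channels that a code cannot tell apart goes back to Sato \cite{sato}. In our setting the transfer takes a few lines, and the contribution is to show that it is nearly tight. The aim of approximating an unknown Gaussian capacity uniformly in all parameters is that of Etkin, Tse and Wang \cite{etw}.

\section{Conclusion}\label{sec:conclusion}

Our results leave the exact capacity at intermediate signal strengths open. We do not know whether $C=U$ always holds, and we have no reason to think that $4/3$ is the best constant. The constant arises because we treat the term $Ex'$ as adversarial, and a finer count of competing codewords may reduce it.

We have also assumed that the transmitter knows the true covariance, which it needs in order to choose its basis. When the interference changes faster than it can be reported, a single code must serve many covariances. How much such a code must give up is a natural next question.

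\begin{thebibliography}{99}\small

\bibitem{ab} V. Anantharam and F. Baccelli, Capacity and error exponents of stationary point processes under random additive displacements, \emph{Adv. Appl. Probab.} 47 (2015).

\bibitem{kg} E. Asadi Kangarshahi and A. Guill\'en i F\`abregas, A single-letter upper bound to the mismatch capacity, \emph{IEEE Trans. Inf. Theory} 67 (2021).

\bibitem{bw} P. Bloomfield and G. S. Watson, The inefficiency of least squares, \emph{Biometrika} 62 (1975).

\bibitem{cn} I. Csisz\'ar and P. Narayan, Channel capacity for a given decoding metric, \emph{IEEE Trans. Inf. Theory} 41 (1995).

\bibitem{egcd} H. El Gamal, G. Caire and M. O. Damen, Lattice coding and decoding achieve the optimal diversity-multiplexing tradeoff of MIMO channels, \emph{IEEE Trans. Inf. Theory} 50 (2004).

\bibitem{ez} U. Erez and R. Zamir, Achieving $\frac12\log(1+\mathrm{SNR})$ on the AWGN channel with lattice encoding and decoding, \emph{IEEE Trans. Inf. Theory} 50 (2004).

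\bibitem{etw} R. Etkin, D. Tse and H. Wang, Gaussian interference channel capacity to within one bit, \emph{IEEE Trans. Inf. Theory} 54 (2008).

\bibitem{glt} A. Ganti, A. Lapidoth and E. Telatar, Mismatched decoding revisited: general alphabets, channels with memory, and the wide-band limit, \emph{IEEE Trans. Inf. Theory} 46 (2000).

\bibitem{lapmac} A. Lapidoth, Mismatched decoding and the multiple-access channel, \emph{IEEE Trans. Inf. Theory} 42 (1996).

\bibitem{lapnn} A. Lapidoth, Nearest neighbor decoding for additive non-Gaussian noise channels, \emph{IEEE Trans. Inf. Theory} 42 (1996).

\bibitem{lp} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{mkls} N. Merhav, G. Kaplan, A. Lapidoth and S. Shamai, On information rates for mismatched decoders, \emph{IEEE Trans. Inf. Theory} 40 (1994).

\bibitem{molina} F. Molina and A. Guill\'en i F\`abregas, Mismatch capacity under stochastic decoding, arXiv:2604.17964 (2026).

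\bibitem{poltyrev} G. Poltyrev, On coding without restrictions for the AWGN channel, \emph{IEEE Trans. Inf. Theory} 40 (1994).

\bibitem{sato} H. Sato, An outer bound to the capacity region of broadcast channels, \emph{IEEE Trans. Inf. Theory} 24 (1978).

\bibitem{scarlett26} J. Scarlett, Diagnosing the refuted mismatched decoding converse for binary-input channels, arXiv:2609.28109 (2026).

\bibitem{monograph} J. Scarlett, A. Guill\'en i F\`abregas, A. Somekh-Baruch and A. Martinez, Information-theoretic foundations of mismatched decoding, \emph{Found. Trends Commun. Inf. Theory} 17 (2020).

\bibitem{smg} J. Scarlett, A. Martinez and A. Guill\'en i F\`abregas, Multiuser random coding techniques for mismatched decoding, \emph{IEEE Trans. Inf. Theory} 62 (2016).

\bibitem{sb15} A. Somekh-Baruch, On achievable rates and error exponents for channels with mismatched decoding, \emph{IEEE Trans. Inf. Theory} 61 (2015).

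\bibitem{sb22} A. Somekh-Baruch, A single-letter upper bound on the mismatch capacity via multicast transmission, \emph{IEEE Trans. Inf. Theory} 68 (2022).

\bibitem{vehka} M. Vehkaper\"a, T. Riihonen, M. Girnyk, E. Bj\"ornson, M. Debbah, L. Rasmussen and R. Wichman, Asymptotic analysis of SU-MIMO channels with transmitter noise and mismatched joint decoding, arXiv:1406.4980 (2014).

\bibitem{wss} H. Weingarten, Y. Steinberg and S. Shamai, Gaussian codes and weighted nearest neighbor decoding in fading multiple-antenna channels, \emph{IEEE Trans. Inf. Theory} 50 (2004).

\end{thebibliography}

\appendix

\section{Proofs}

For $Q\succ0$, the substitution $x=Q^{1/2}\bar x$ turns the constraint into $\bar x\in\cD_n$. In \eqref{eq:correct}, it replaces $B$ by $Q^{1/2}BQ^{1/2}$ and $N$ by $Q^{1/2}N$, and hence $K$ by $Q^{1/2}KQ^{1/2}$. If we also replace $S$ by $Q^{1/2}SQ^{1/2}$, the values of $C$, $J$, $U$ and $s$ are unchanged, and critical points correspond to critical points. We refer to this as \emph{normalizing to $Q=I$}. Note that $J(S;I)=J(S)$.

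\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:factor}.}
For $A=B+S$, we have $\det(I+A^TK^{-1}A)\ge1+\tr(A^TK^{-1}A)$, which tends to infinity with $\|S\|$. Since $J$ is continuous, it attains its minimum.

For every antisymmetric $S$ and $u\ne0$, we have $u^TAu=u^TBu>0$. Thus $A$ is invertible and $0\prec E\prec I$. Let $W=EA^TK^{-1}$, which is invertible. The derivative of $J$ in the direction $D$ is
\[
\tfrac12\tr\big(E(D^TK^{-1}A+A^TK^{-1}D)\big)=\tr(WD).
\]
This vanishes for all antisymmetric $D$ if and only if $W$ is symmetric.

Suppose that it is. Since $A^TK^{-1}A=E^{-1}-I$,
\[
WA=I-E,\qquad WKW=WKW^T=E(E^{-1}-I)E=E-E^2 .
\]
So \eqref{eq:factor} holds for the symmetric matrix $G=W^{-1}$. Finally, if $Gu=gu$ with $u\ne0$, then
\[
0<u^TAu=u^TG(I-E)u=g\,u^T(I-E)u,
\]
and hence $g>0$. \qed

\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:pack}.}
We use two volume estimates. First, a ball of radius $\sqrt{nm}$ in $\RR^n$ has volume at most $(2\pi em)^{n/2}$, because the $N(0,mI)$ density is at least $(2\pi em)^{-n/2}$ on the centered ball.

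Second, fix $\tau\in(0,1)$, and let $x$ have independent $N(0,1-\tau)$ entries. By the law of large numbers, with probability tending to one, $x\in\cD_n$ and $\ip xx\ge nd(1-\tau)^2$. On this event, the density of $x$ is at most $(2\pi(1-\tau)e^{1-\tau})^{-nd/2}$. Since $\tau$ is arbitrary,
\begin{equation}\label{eq:vol}
\vol(\cD_n)\ge(2\pi e)^{nd/2}e^{-o(n)} .
\end{equation}

Choose $\eta>0$ with $R<-\frac12\log\det M-d\eta$. Let $\Pi_1,\dots,\Pi_d$ be independent Poisson processes on $\RR^n$, independent of $N$, with intensities
\[
\lambda_i=e^{-n\eta}(2\pi em_i)^{-n/2}.
\]
The Mecke formula \cite[Chapter 4]{lp}, applied to each process in turn, says that for nonnegative measurable $h$,
\begin{multline*}
\EE\sum_{(u_1,\dots,u_d)\in\Pi_1\times\dots\times\Pi_d}h\big(u;\Pi_1\setminus\{u_1\},\dots,\Pi_d\setminus\{u_d\}\big)\\
=\Big(\prod_i\lambda_i\Big)\int\EE\,h(u;\Pi_1,\dots,\Pi_d)\,du .
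\end{multline*}

Let $\cC_0=\{x\in\cD_n:x_{[i]}\in\Pi_i\text{ for all }i\}$. This set is almost surely finite, as $\cD_n$ is bounded. The map $x\mapsto Px$ multiplies volumes by $|\det P|^n$, and $\prod_im_i=(\det P)^2\det M$. Hence, by \eqref{eq:vol},
\[
L:=\EE|\cC_0|=\Big(\prod_i\lambda_i\Big)|\det P|^n\vol(\cD_n)
\ge\exp\Big(n\big(-\tfrac12\log\det M-d\eta-o(1)\big)\Big).
\]
In particular, $L\ge2e^{nR}$ for large $n$.

For $x\in\cC_0$, let $\pi(x)$ be the probability over $N$ that, for some $i$, the set $\Pi_i\setminus\{x_{[i]}\}$ has a point within distance $\sqrt{nm_i}$ of $\xi(x,N)_{[i]}$. A fixed ball of this radius contains a point of $\Pi_i$ with probability at most $e^{-n\eta}$. The Mecke formula therefore gives
\[
\EE\sum_{x\in\cC_0}\pi(x)\le de^{-n\eta}L .
\]
Let $\cC=\{x\in\cC_0:\pi(x)\le2de^{-n\eta}\}$. Then $\EE|\cC_0\setminus\cC|\le L/2$, so some realization has $|\cC|\ge L/2\ge e^{nR}$. Every $x'\in\cC$ has $x'_{[i]}\in\Pi_i$ for all $i$. Hence the event in the lemma has probability at most $\pi(x)$. \qed

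\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.}
We begin with the \underline{upper bound}. Take a code $\cC$ with average error probability $p$. Let $S$ be antisymmetric and $A=B+S$. For $x\in\cC$, let $\Omega_x$ be the set of values of $N$ that satisfy \eqref{eq:correct}.

We claim that the sets $Ax+\Omega_x$ are disjoint. Suppose that $Ax+\nu=Ax'+\nu'$, where $\nu\in\Omega_x$, $\nu'\in\Omega_{x'}$ and $\Delta=x'-x\ne0$. By \eqref{eq:correct},
\[
2\ip\Delta\nu<\ip\Delta{B\Delta}\qquad\text{and}\qquad-2\ip\Delta{\nu'}<\ip\Delta{B\Delta}.
\]
Adding gives $\ip\Delta{\nu-\nu'}<\ip\Delta{B\Delta}$. But $\nu-\nu'=A\Delta$ and $\ip\Delta{A\Delta}=\ip\Delta{B\Delta}$, a contradiction.

Now let $X$ be uniform on $\cC$ and $V=AX+N$. The rule that outputs $x$ when $V\in Ax+\Omega_x$ is well defined, and it recovers $X$ with probability $1-p$. Let $\bar Q=\frac1n\EE XX^T$. Subadditivity of entropy, the maximum-entropy property of the normal distribution and concavity of $\log\det$ give
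\[
h(V)\le\tfrac n2\log\det\big(2\pi e(A\bar QA^T+K)\big).
\]
Since $h(V\mid X)=\frac n2\log\det(2\pi eK)$, Fano's inequality yields
\begin{equation}\label{eq:fano}
(1-p)\log|\cC|\le\log2+nJ(S;\bar Q).
\end{equation}
As $\bar Q\preceq Q$ and $J(S;\cdot)$ is increasing, $C(Q)\le J(S;Q)$ for every $S$.

\medskip
We turn to the \underline{lower bound}. Normalize to $Q=I$, let $S$ be critical, and take $A$, $E$ and $G$ from Lemma \ref{lem:factor}. A minimizer of $J$ is critical, so it suffices to prove the bound with $J(S)=-\frac12\log\det E$ in place of $U$.

\emph{Step 1: The basis.} Choose an orthogonal matrix $O$ such that $OG^{1/2}EG^{1/2}O^T$ is diagonal, and let $P=OG^{1/2}$. Then $P^TP=G$ and $PEP^T$ is diagonal. In the notation of Lemma \ref{lem:pack},
\begin{equation}\label{eq:split}
\ip{y}{Gz}=\sum_{i=1}^dy_{[i]}\cdot z_{[i]}\qquad\text{for all }y,z\in\RR^{d\times n}.
\end{equation}
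Let $p_i^T$ be the $i$th row of $P$, let $\varepsilon<1$ be the largest eigenvalue of $E$, and put
\[
e_i=p_i^TEp_i,\qquad f_i=p_i^TE^2p_i\le\varepsilon e_i .
\]
Every $y\in\cD_n$ satisfies
\begin{equation}\label{eq:power}
|(Ey)_{[i]}|^2=p_i^TEyy^TEp_i\le nf_i .
\end{equation}

\emph{Step 2: The noise.} Let $N'=G^{-1}N$ and, for $x\in\cD_n$, let $w=2N'-Ex$. By \eqref{eq:factor}, the columns of $N'$ have covariance $E-E^2$. So the entries of $N'_{[i]}$ are independent and identically distributed with mean zero and variance $e_i-f_i$. Now
\[
|w_{[i]}|^2=4|N'_{[i]}|^2-4N'_{[i]}\cdot(Ex)_{[i]}+|(Ex)_{[i]}|^2 .
\]
The first term, divided by $n$, converges in probability to $4(e_i-f_i)$. By \eqref{eq:power}, the second has mean zero and variance at most $16n(e_i-f_i)f_i$, and the third is at most $nf_i$. Hence, for any fixed $\delta>0$,
\begin{equation}\label{eq:typical}
|w_{[i]}|^2\le n\big((4+\delta)e_i-3f_i\big)\qquad\text{for all }i
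\end{equation}
with probability tending to one, uniformly over $x\in\cD_n$.

\emph{Step 3: An error is visible in a single coordinate.} Suppose that $x\in\cD_n$ is sent, that \eqref{eq:typical} holds, and that the inequality in \eqref{eq:correct} fails for some $x'\in\cD_n$ with $\Delta=x'-x\ne0$. Put $a=Ex'$. By \eqref{eq:factor},
\[
0\ge\ip\Delta{B\Delta}-2\ip\Delta N=\ip\Delta{G(I-E)\Delta}-2\ip\Delta{GN'}=\ip\Delta{G(\Delta-a-w)} .
\]
Expand the right-hand side by \eqref{eq:split}. The terms with $\Delta_{[i]}=0$ vanish, and at least one $\Delta_{[i]}$ is nonzero. So there is an $i$ with
\begin{equation}\label{eq:one}
\Delta_{[i]}\ne0\qquad\text{and}\qquad\Delta_{[i]}\cdot w_{[i]}\ge|\Delta_{[i]}|^2-\Delta_{[i]}\cdot a_{[i]} .
\end{equation}

Fix $\beta\in(0,\frac13]$ and let $\gamma=(1+\beta)/2$. Using \eqref{eq:one} and then completing the square,
\begin{align*}
|\Delta_{[i]}-\gamma w_{[i]}|^2
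&\le-\beta|\Delta_{[i]}|^2+2\gamma\,\Delta_{[i]}\cdot a_{[i]}+\gamma^2|w_{[i]}|^2\\
&\le\gamma^2\big(\beta^{-1}|a_{[i]}|^2+|w_{[i]}|^2\big).
\end{align*}
By \eqref{eq:power} and \eqref{eq:typical}, this is at most $n\gamma^2\big((4+\delta)e_i+(\beta^{-1}-3)f_i\big)$. Since $\beta^{-1}\ge3$ and $f_i\le\varepsilon e_i$, we obtain
\begin{equation}\label{eq:ball}
\big|x'_{[i]}-(x+\gamma w)_{[i]}\big|^2\le n\rho_\delta^2e_i,
\qquad
\rho_\delta^2:=\frac{(1+\beta)^2}4\big(4+\delta+(\beta^{-1}-3)\varepsilon\big).
\end{equation}

\emph{Step 4: The code.} Apply Lemma \ref{lem:pack} with $M=\rho_\delta^2E$, the matrix $P$ from Step 1, and $\xi(x,N)=x+\gamma w$. The center $\xi$ does not depend on $x'$, as the lemma requires. By Step 3, a decoding error implies either that \eqref{eq:typical} fails or that \eqref{eq:collision} holds for some $x'\in\cC$ and $i$. Both probabilities tend to zero uniformly over the codewords. So every positive rate below $-\frac12\log\det M=J(S)-d\log\rho_\delta$ is achievable. Letting $\delta\to0$ and using $C\ge0$,
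\[
C(I)\ge J(S)-d\log\rho_0 .
\]

\emph{Step 5: The constants.} For $\beta=\frac13$, we get $\rho_0=\frac43$. For $\beta=\sqrt\varepsilon/3$, we get $\rho_0^2\le(1+\sqrt\varepsilon/3)^2(1+3\sqrt\varepsilon/4)$, and so
\[
\log\rho_0\le\big(\tfrac13+\tfrac38\big)\sqrt\varepsilon\le\sqrt\varepsilon .
\]
Finally, the Cauchy--Schwarz inequality gives
\[
(u^TBu)^2=(u^TAu)^2\le(u^TKu)(u^TA^TK^{-1}Au).
\]
Hence $A^TK^{-1}A\succeq s(I)\,I$, and $\varepsilon\le1/(1+s(I))$. \qed

\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:commute}.}
After normalizing to $Q=I$, the condition says that $B$ and $K$ commute.

If $C(I)=J(0)$, the upper bound of Theorem \ref{thm:main} shows that $S=0$ minimizes $J$. By Lemma \ref{lem:factor}, $B=G(I-E)$. Since $B$, $G$ and $E$ are symmetric, $G$ and $E$ commute. By \eqref{eq:factor}, so do $B$ and $K$.

Conversely, suppose that $B$ and $K$ commute. After an orthogonal change of basis they are diagonal, with entries $b_i$ and $k_i$. For each row $i$, draw an independent codebook with independent $N(0,1-\delta)$ entries, at a rate below $\frac12\log(1+(1-\delta)b_i^2/k_i)$. Let the code be the product of these codebooks. Condition \eqref{eq:correct} then holds if it holds row by row, and in row $i$ it describes maximum-likelihood decoding in noise of variance $k_i/b_i^2$. By Shannon's random-coding theorem, the expected error probability tends to zero. The expected fraction of codewords outside $\cD_n$ also tends to zero. Choose realizations for which both quantities vanish, and delete the codewords outside $\cD_n$. This does not raise the error probability of any remaining codeword. Letting $\delta\to0$ gives $C(I)\ge J(0)$. \qed

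\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:high}.}
The nonzero eigenvalues of the antisymmetric matrix $B^{-1/2}SB^{-1/2}$ come in conjugate imaginary pairs, so $\det(B+S)\ge\det B$. Dropping the identity matrix in the definition of $J$ gives
\[
\frac12\log\frac{\det(tQ)(\det B)^2}{\det K}\le U(tQ)\le C^{\mathrm{ls}}(tQ).
\]
The difference between the outer terms tends to zero. Since $s(tQ)=t\,s(Q)\to\infty$, Theorem \ref{thm:main} gives $U(tQ)-C(tQ)\to0$. Finally, $C^*(tQ)=\frac12\log\det(tQH^T\Sigma^{-1}H)+o(1)$, which yields the stated limit. For square $H$, we have $BK^{-1}B=H^T\Sigma^{-1}H$. \qed

\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:low}.}
Normalize to $Q=I$. Let $S$ minimize the coercive function $\tr(A^TK^{-1}A)$, where $A=B+S$, and call the minimum $T$. Since $\log\det(I+F)\le\tr F$ for $F\succeq0$, we have $C(tI)\le U(tI)\le tT/2$.

The first-order condition says that $W=K^{-1}A$ is symmetric. Let $u_1,\dots,u_d$ be orthonormal eigenvectors of $W$, with eigenvalues $\omega_i$. Then $u_i^TBu_i=u_i^TKWu_i=\omega_i\,u_i^TKu_i$, and so
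\[
T=\tr(WKW)=\sum_i\omega_i^2\,u_i^TKu_i=\sum_is_i,
\qquad s_i:=\frac{(u_i^TBu_i)^2}{u_i^TKu_i}.
\]
Divide time into $d$ blocks of length $\lfloor n/d\rfloor$. In block $i$, send a separate message along $u_i$, using a scalar code of power at most $dt$. Every codeword then satisfies $xx^T\preceq nt\sum_iu_iu_i^T=ntI$. Condition \eqref{eq:correct} holds if it holds block by block, and in block $i$ it describes maximum-likelihood decoding in noise of variance $1/s_i$. Hence
\[
C(tI)\ge\sum_i\frac1{2d}\log(1+dts_i)=\frac{tT}2+O(t^2).
\]
Dividing by $t$ completes the proof. \qed

\bigskip
\noindent\textbf{Calculations behind Example \ref{ex:interferer}.}
Here $H=\mathrm{diag}(1,\theta)$ and $B=\mathrm{diag}(1,\theta^2)$. Let
\[
L=\begin{pmatrix}1&0\\ \theta&\theta^2\end{pmatrix},\qquad
S=\begin{pmatrix}0&-\theta\\ \theta&0\end{pmatrix}.
\]
Then $K=LL^T$, and
\[
L^{-1}B=\begin{pmatrix}1&0\\-1/\theta&1\end{pmatrix},\qquad
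L^{-1}(B+S)=\begin{pmatrix}1&-\theta\\0&2\end{pmatrix}.
\]
For a $2\times2$ matrix $F$, we have $\det(I+F^TF)=1+\ip FF+(\det F)^2$. This gives $J(0)=\frac12\log(4+\theta^{-2})$ and $J(S)=\frac12\log(10+\theta^2)$. \qed

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop:convex}.}
Since $\cQ$ is convex, every admissible code has $\bar Q\preceq Q$ for some $Q\in\cQ$. Taking the infimum over $S$ in \eqref{eq:fano} gives the upper bound.

For the lower bound, let $Q\in\cQ$, and let $Q_1\in\cQ$ be positive definite. For $\tau\in(0,1)$, the matrix $Q'=(1-\tau)Q+\tau Q_1$ is positive definite and lies in $\cQ$. Since $Q'\succeq(1-\tau)Q$, we have $J(S;Q')\ge J(S;Q)+\frac d2\log(1-\tau)$ for all $S$. Apply Theorem \ref{thm:main} to $Q'$ and let $\tau\to0$. \qed

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop:parallel}.}
Normalize to $Q=I$, which preserves the block structure. Let $S$ be block diagonal, with a minimizer for block $j$ in position $j$, so that $J(S)=\sum_jU_j$. The matrix $W$ from the proof of Lemma \ref{lem:factor} is then block diagonal with symmetric blocks. Hence $S$ is critical among all antisymmetric matrices, and the last sentence of Theorem \ref{thm:main} applies. \qed

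\bigskip
\noindent\textbf{Proof of Proposition \ref{prop:nongauss}.}
Lemma \ref{lem:pack} holds for every distribution of $N$. The proof of the lower bound otherwise uses the noise only in Step 2, which requires just independent and identically distributed columns with mean zero and covariance $K$. \qed

\end{document}
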